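# The Bockstein sequence in geometric K-homology for an arbitrary singularity type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deeley proved a Bockstein sequence for geometric K-homology built from $\mathbb Z/k$-manifolds. He later extended it to Baas–Sullivan singularities modelled on a manifold $P$ with trivial stable normal bundle. We compute these groups for every closed spin$^c$ manifold $P$. They depend on two integers: the index $d$ of the Dirac operator of $P$, and the greatest common divisor $c$ of its indices twisted by tensor bundles. The Bockstein sequence is exact for all spaces if and only if $c=|d|$. In general it is replaced by a short exact sequence involving both integers. We also treat infinite complexes and iterated singularities.

## 1. Introduction

### Previous results

Let $P$ be a nonempty closed spin$^c$ manifold of dimension $n$. A *$P$-manifold* is a compact spin$^c$ manifold $Q$ with an identification $\partial Q=B\times P$. Using $P$-manifolds in the Baum–Douglas model [BD] gives $\mathbb Z/2$-graded groups $K_*(X;P)$ and a complex

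$$\cdots\to K_{m-n}(X)\xrightarrow{\times P}K_m(X)\xrightarrow{\ r\ }K_m(X;P)\xrightarrow{\ \delta\ }K_{m-n-1}(X)\to\cdots. \tag{B}$$

Here $r$ regards a closed manifold as a $P$-manifold, and $\delta$ sends $Q$ to $B$.

For $P=\underline k$, a set of $k$ points, and $X$ a finite CW complex, the exactness of (B) is the main theorem of [D1, Theorem 2.20]. The group is identified with $K_*(X;\mathbb Z/k)$ in [D2].

The strongest extension I know is [D3, Theorem 3.10]. It proves exactness for finite $X$, with coefficients in a unital C\*-algebra, **provided $P$ has trivial stable normal bundle**. Under the same hypothesis, [D3] shows that the group depends only on the class of $P$ in $K_*(\mathrm{pt})$ (Theorem 3.11), and proves an assembly isomorphism (Theorem 4.2). The proofs use normal bordism. This is unavailable for general $P$, because the stable tangent bundle of $Q$ need not descend to the singular space.

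### New results

As in [Ba], a singularity type has a single dimension, though it may be disconnected. (Mixed dimensions are also allowed in [D3]; we do not consider them.) For $n$ even, put

$$d(P)=\operatorname{ind}D_P,\qquad c(P)=\gcd_E\ \operatorname{ind}(D_P\otimes E)\ \ge 0,$$

where $E$ runs over all tensor products of exterior powers of $TP\otimes\mathbb C$, including the trivial line bundle. Thus $c(P)$ divides $d(P)$. For $n$ odd, put $c(P)=d(P)=0$.

Call $P$ **balanced** if $c(P)=|d(P)|$. By the index theorem, $P$ is balanced whenever its rational Pontryagin classes vanish, and in particular when its stable normal bundle is trivial.

We allow coefficients in any module spectrum $h$ over the complex K-theory spectrum $K$. This includes coefficients in a unital C\*-algebra. We also allow a finite list $\Sigma$ of singularity types. The resulting groups $K^h_*(X;\Sigma)$ are defined in §2. For an abelian group $M$, write $M[c]=\{x: cx=0\}$, so that $M[0]=M$.

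**Theorem A.** *Let $X$ be any CW complex and let $P$ be any closed spin$^c$ $n$-manifold. Put $c=c(P)$ and $d=d(P)$. Then $r$ and $\delta$ induce a natural exact sequence*

$$0\to h_m(X)/d\,h_m(X)\to K^h_m(X;P)\to h_{m-n-1}(X)[c]\to0 .$$

*More generally, for any finite list $\Sigma$ of balanced manifolds, they induce an exact sequence*

$$0\to K^h_m(X;\Sigma)/d\to K^h_m(X;\Sigma,P)\to K^h_{m-n-1}(X;\Sigma)[c]\to0 .$$

The next theorem determines the extension. Reversing the spin$^c$ structure of $P$ does not change the groups, so we may assume $d\ge0$.

**Theorem B.** *If $d>0$, there is a natural isomorphism, compatible with $r$ and $\delta$,*

$$K^h_m(X;P)\cong\{z\in K^h_m(X;\underline d):\ c\,\delta z=0\}.$$

*If $d=0$, there is a natural isomorphism $K^h_m(X;P)\cong h_m(X)\oplus h_{m-n-1}(X)[c]$.*

**Corollary C.** *Take $h=K$.*

1. *The sequence (B) is exact for all finite CW complexes if and only if $P$ is balanced. In that case it is exact for all CW complexes and all coefficients $h$.*
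2. *The functor $K_*(-;P)$ is a homology theory if and only if $P$ is balanced or $(c,d)=(1,0)$.*
3. *For even-dimensional $P$ and $P'$, the functors $K_*(-;P)$ and $K_*(-;P')$ are isomorphic if and only if $c(P)=c(P')$ and $|d(P)|=|d(P')|$.*
4. *Every pair of nonnegative integers $(c,d)$ with $c\mid d$ occurs in dimension $8$.*

Thus the hypothesis of [D3] cannot simply be dropped, and being balanced is the exact condition that replaces it. For example, (B) is exact for the K3 surface and fails for a sextic surface in $\mathbb{CP}^3$.

### Method

We first impose only bordism and modification by trivial bundles. This gives a homology theory of modules over $A=K_0(M\mathrm{Spin}^c)$, whose Bockstein sequence is always exact. The remaining modifications amount to applying $-\otimes_A\mathbb Z$. We then compute $A$ and show that, after a localization, $[P]$ is $c$ times an element that acts injectively on every module induced from an abelian group.

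The bordism description of K-homology follows Jakob [J]. The change of rings is in the spirit of Conner–Floyd and Hopkins–Hovey [HH].

## 2. Cycles and standard tools

### Singular manifolds

We use the bordism theory with singularities of Baas [Ba]; see also [Ru, Chapter VIII]. Inductively, a closed $(\Sigma,P)$-manifold is a compact $\Sigma$-manifold $Q$ whose boundary is identified with $B\times P$, where $B$ is a closed $\Sigma$-manifold. The order of the list affects only sign conventions.

Let $\hat Q$ be the space obtained by collapsing all the singularity factors. A map out of a $\Sigma$-manifold, or a bundle over it, means a map out of $\hat Q$, or a bundle over $\hat Q$.

Baas proves that the bordism groups $\Omega_*^\Sigma$ form a homology theory, with natural exact sequences

$$\cdots\to\Omega^\Sigma_{m-n}(Y)\xrightarrow{\times P}\Omega^\Sigma_m(Y)\xrightarrow{r}\Omega^{\Sigma,P}_m(Y)\xrightarrow{\delta}\Omega^\Sigma_{m-n-1}(Y)\to\cdots. \tag{1}$$

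We use spin$^c$ structures. When $\Sigma$ consists of finite sets, we also use the stably framed version.

### The geometric groups

A *cycle* over $X$ is a triple $z=(Q,\xi,f)$, where $Q$ is a closed $\Sigma$-manifold, $\xi\in h^0(\hat Q)$, and $f:\hat Q\to X$ is continuous. If $V$ is a spin$^c$ bundle of even rank over $\hat Q$, the *modification* of $z$ by $V$ is

$$z^V=\big(S(V\oplus\mathbb R),\ \beta_V\cdot\pi^*\xi,\ f\pi\big).$$

Here $\pi$ is the projection, and the Bott class $\beta_V$ is pulled back from the Thom class of $V$.

The group $K^h_*(X;\Sigma)$ is the group of bordism classes of cycles modulo all relations $z=z^V$. It is graded by dimension mod $2$. When $h^0(Y)=K_0(C(Y)\otimes D)$ for a unital C\*-algebra $D$ and $\Sigma=(P)$, this is the definition in [D3, §3]. For $h=K$ and $P=\underline k$, it is that of [D1, §2.2].

We use the Baum–Douglas theorem that the index identifies the nonsingular group $K_0(\mathrm{pt})$ with $\mathbb Z$ [BD, BHS, J].

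### An intermediate theory

Let $\mathcal H_*(X;\Sigma)$ be defined by imposing only bordism and modification by the trivial bundle $\mathbb R^2$. This modification is product with $(S^2,\beta)$, where $S^2=\partial D^3$.

Put $Z=\Omega^\infty h$. Bordism classes of cycles are the elements of $\Omega_*^\Sigma(X\times Z)$, so

$$\mathcal H_m(X;\Sigma)=\operatorname*{colim}_j\ \Omega^\Sigma_{m+2j}(X\times Z).$$

The transition map kills the summand where $\xi=0$, because $S^2$ bounds. On the complementary summand $\tilde\Omega_*^\Sigma(X_+\wedge Z)$, it is double suspension followed by the Bott map $S^2\wedge Z\to Z$. These Bott maps are the structure maps of the periodic spectrum $h$. Hence, if $E^\Sigma$ represents $\Omega_*^\Sigma$,

$$\mathcal H_m(X;\Sigma)=\pi_m(X_+\wedge E^\Sigma\wedge h). \tag{2}$$

The same argument applies to the framed version $\mathcal H^{\rm fr}$. In particular, $\mathcal H^{\rm fr}_*(X;\emptyset)=h_*(X)$.

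For $h=K$, $X=\mathrm{pt}$ and $\Sigma=\emptyset$, the even-dimensional cycles $(N,\alpha)$ form the commutative ring

$$A=K_0(M\mathrm{Spin}^c).$$

The index defines a ring homomorphism $\varepsilon:A\to\mathbb Z$. Cartesian product makes each $\mathcal H_m(X;\Sigma)$ an $A$-module. Taking colimits in (1) gives an exact sequence of $A$-modules

$$\cdots\to\mathcal H_{m-n}(X;\Sigma)\xrightarrow{[P]}\mathcal H_m(X;\Sigma)\xrightarrow{r}\mathcal H_m(X;\Sigma,P)\xrightarrow{\delta}\mathcal H_{m-n-1}(X;\Sigma)\to\cdots, \tag{3}$$

where $[P]=[P,1]\in K_n(M\mathrm{Spin}^c)$.

### Two standard lemmas

**Lemma 1** (cf. [Ad, Lecture 1]). *Let $F$ be a $K$-module spectrum. Let $Y$ be a spectrum with $K_0(Y)$ free and $K_1(Y)=0$. Then the product $K_0(Y)\otimes\pi_mF\to\pi_m(Y\wedge F)$ is an isomorphism.*

*Proof.* As a $K$-module, $Y\wedge K$ is a wedge of copies of $K$. This proves the claim for modules of the form $K\wedge F'$. In general, $K\wedge K\wedge F\rightrightarrows K\wedge F\to F$ is a diagram of module maps, and it is a split coequalizer in the homotopy category of spectra. Both sides of the product map preserve split coequalizers. ∎

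In our applications one factor is represented by framed cycles. By the Pontryagin–Thom construction, the product is then the Cartesian product of cycles.

**Lemma 2.** *Let $G$ be a compact connected Lie group. Then $K_0(BG)$ is free and $K_1(BG)=0$. If $a\in K_0(BG)$ and a prime $p$ divides $\langle a,\rho\rangle$ for all $\rho\in R(G)$, then $a\in pK_0(BG)$.*

*Proof.* For a torus $T$ with basic characters $H_i$, the odd group vanishes and $K_0(BT)$ has a basis dual to the monomials in the $H_i-1$. The lemma follows in this case.

In general, let $T\subset G$ be a maximal torus. The bundle $q:BT\to BG$ has complex fibre $G/T$. Over finite subcomplexes of $BG$ it has compatible Gysin maps, which satisfy

$$q_*q^!a=q_!(1)\cap a,\qquad\langle q^!a,\chi\rangle=\langle a,q_!\chi\rangle .$$

For a character $\chi$, the class $q_!\chi$ is associated to the holomorphically induced virtual representation of $G$. In particular $q_!(1)=1$ [At, §4].

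Thus $K_*(BG)$ is a direct summand of $K_*(BT)$. Under the divisibility hypothesis, $q^!a$ is divisible by $p$, and hence so is $a=q_*q^!a$. ∎

## 3. Vector bundle modification is a change of rings

**Proposition 3.** *For every list $\Sigma$,*
$$K^h_*(X;\Sigma)=\mathcal H_*(X;\Sigma)\otimes_A\mathbb Z .$$

*Proof.* Let $I=\ker\varepsilon$. We must show that the kernel of the surjection $\mathcal H_*(X;\Sigma)\to K_*^h(X;\Sigma)$ is $I\,\mathcal H_*(X;\Sigma)$.

Fix a cycle $z$. The assignment $a\mapsto[a\times z]\in K^h_*(X;\Sigma)$ respects bordism and modification of the nonsingular cycle $a$. It therefore factors through $K_0(\mathrm{pt})=\mathbb Z$. Hence $[a\times z]=\varepsilon(a)[z]$, and $I\,\mathcal H_*$ lies in the kernel.

Conversely, we show that $z^V-z\in I\,\mathcal H_*$. By treating the components of $\hat Q$ separately, we may assume that $V$ has constant rank $2\ell$. Put $G=\mathrm{Spin}^c(2\ell)$. There are two homomorphisms

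$$\mathrm{mod},\ \mathrm{pr}:\ \mathcal H_*(BG\times X;\Sigma)\to\mathcal H_*(X;\Sigma).$$

The first modifies a cycle by the bundle that its map to $BG$ classifies. The second forgets that map. Both are well defined, because these operations apply to bordisms and commute with product by $(S^2,\beta)$. The element $z^V-z$ lies in the image of $\mathrm{mod}-\mathrm{pr}$.

By (2) and Lemmas 1 and 2, the source is generated by products $y\times z'$. Here $z'$ is a $\Sigma$-cycle over $X$, and $y=(N,\alpha,g)$ is an even-dimensional closed framed cycle over $BG$, with $\alpha\in K^0(N)$. Let $V'$ be the bundle classified by $g$. Then

$$(\mathrm{mod}-\mathrm{pr})(y\times z')=\big([(N,\alpha)^{V'}]-[N,\alpha]\big)\cdot z'.$$

The coefficient lies in $I$, since modification preserves the index. ∎

## 4. The ring $A$

The computation in this section is a variant of the Hattori–Stong theorem (see [St]). It uses the K-theory Pontryagin classes of Anderson–Brown–Peterson [ABP]. We prove the integral form that we need.

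For an oriented real bundle $V$ of rank $k$, define classes $\pi_j(V)$ by

$$\sum_j\pi_j(V)\Big(\frac{s}{(1+s)^2}\Big)^j=(1+s)^{-k}\sum_i\Lambda^i(V_{\mathbb C})\,s^i .$$

These are stable classes, and they generate the same ring as the exterior powers of $V_{\mathbb C}$. On the maximal torus of $SO(k)$, they are the elementary symmetric functions of the elements $y_i=H_i+H_i^{-1}-2$.

For a partition $\mu$, let $m_\mu(V)$ be the monomial symmetric function of the $y_i$, written as an integral polynomial in the $\pi_j(V)$. Put $t_\mu=t_{\mu_1}t_{\mu_2}\cdots$ and

$$\Theta(V)=\sum_\mu m_\mu(V)\,t_\mu=\prod_i(1+t_1y_i+t_2y_i^2+\cdots).$$

Then $\Theta(V\oplus V')=\Theta(V)\Theta(V')$.

Let $\mathrm{Int}\subset\mathbb Q[x]$ be the ring of integer-valued polynomials. It has $\mathbb Z$-basis $\binom xi$, $i\ge0$. For a line bundle $L$, put $L^x=\sum_i\binom xi(L-1)^i$. On a finite complex, the sums defining $L^x$ and $\Theta(V)$ are finite, by nilpotence.

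Let $L_N$ denote the determinant line bundle of a spin$^c$ manifold $N$. Define

$$\Phi:A\to R:=\mathrm{Int}[t_1,t_2,\dots],\qquad\Phi[N,\alpha]=\operatorname{ind}\big(D_N\otimes\alpha\,L_N^x\,\Theta(TN)\big).$$

This expression is bordism invariant, multiplicative, and equal to $1$ on $(S^2,\beta)$. So $\Phi$ is a ring homomorphism. Setting $x$ and all the $t_j$ equal to zero recovers $\varepsilon$.

**Proposition 4.** *The map $\Phi$ is an isomorphism, and $K_1(M\mathrm{Spin}^c)=0$.*

*Proof.* Put $G_\ell=\mathrm{Spin}^c(2\ell+1)$. Apply the Thom isomorphism, followed by the self-equivalence of $B\mathrm{Spin}^c$ that exchanges normal and tangent bundles. This gives

$$K_*(M\mathrm{Spin}^c)\cong K_*(B\mathrm{Spin}^c)=\operatorname*{colim}_\ell K_*(BG_\ell).$$

By Lemma 2, the odd group vanishes and $A$ is torsion-free. Under this identification,

$$\Phi(a)=\sum_{i,\mu}\big\langle a,(L-1)^im_\mu\big\rangle\binom xi t_\mu .$$

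The Chern character of $(L-1)^im_\mu$ has lowest term $c_1(L)^i$ times the $\mu$-th monomial symmetric function of the Pontryagin roots. These lowest terms form a basis of
$$H^*(B\mathrm{Spin}^c;\mathbb Q)=\mathbb Q[c_1,p_1,p_2,\dots].$$
By triangularity, $\Phi\otimes\mathbb Q$ is an isomorphism. Thus $\Phi$ is injective and its cokernel is a torsion group.

It remains to show, for each prime $p$, that $\Phi(a)\in pR$ implies $a\in pA$. This makes the cokernel torsion-free, and hence zero.

Let $R_\ell\subset R(G_\ell)$ be the subring generated by $L^{\pm1}$ and the exterior powers of the vector representation. Let $\Delta_\ell$ be the spinor representation, of dimension $2^\ell$. The classical description of $R(\mathrm{Spin}(2\ell+1))$ gives

$$R(G_\ell)=R_\ell+R_\ell\Delta_\ell,\qquad\Delta_\ell^2\in R_\ell,\qquad\Delta_{\ell+1}|_{G_\ell}=2\Delta_\ell .$$

Suppose $\Phi(a)\in pR$, and represent $a$ by $a_\ell\in K_0(BG_\ell)$. Evaluating at integer values of $x$ shows that $p\mid\langle a_\ell,\rho\rangle$ for all $\rho\in R_\ell$. The same holds for the image $a_{\ell+1}$ of $a_\ell$ and all $\rho\in R_{\ell+1}$.

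*Case $p=2$.* For $\rho\in R_{\ell+1}$ we have
$$\langle a_{\ell+1},\rho\Delta_{\ell+1}\rangle=2\langle a_\ell,\rho|_{G_\ell}\Delta_\ell\rangle .$$
So $a_{\ell+1}$ pairs evenly with all of $R(G_{\ell+1})$. By Lemma 2 it is divisible by $2$.

*Case $p$ odd.* The class $a_\ell$ comes from a finite subcomplex, on which $\Delta_\ell-2^\ell$ is nilpotent. On that subcomplex, $\Delta_\ell^{\,q}\equiv2^{\ell q}\pmod p$ for a large power $q$ of $p$. Since $q+1$ is even, for $\rho\in R_\ell$ we obtain

$$2^{\ell q}\langle a_\ell,\rho\Delta_\ell\rangle\equiv\langle a_\ell,\rho\Delta_\ell^{\,q+1}\rangle\equiv0\pmod p .$$

By Lemma 2, $a_\ell$ is divisible by $p$. ∎

From now on we identify $A$ with $R$. In particular, $A$ is a domain and a free abelian group. Lemma 1 gives an isomorphism of $A$-modules

$$A\otimes h_*(X)\cong\mathcal H_*(X;\emptyset). \tag{4}$$

Together with Proposition 3, this recovers the known identification $K^h_*(X;\emptyset)=h_*(X)$.

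## 5. The annihilator of $[P]$

Let $S=\varepsilon^{-1}(1)$, a multiplicative subset of $A$. The localization $A_S$ is a domain, it is flat over $\mathbb Z$, and $\varepsilon$ extends to it.

**Proposition 5.** *Let $c=c(P)$ and $d=d(P)$.*

1. *If $c=0$, then $[P]=0$.*
2. *If $c>0$, there are $e\in S$ and $u\in A$ with $e[P]=cu$ and $\varepsilon(u)=d/c$.*
3. *For every abelian group $M$, the kernel of $[P]$ on $A_S\otimes M$ is $A_S\otimes M[c]$.*

*Proof.* If $n$ is odd, then $[P]=0$ by Proposition 4, and there is nothing more to prove. Assume $n$ is even.

Let $\mathrm{ev}:A\to\mathbb Z[t]=\mathbb Z[t_1,t_2,\dots]$ set $x=0$, and let $J$ be its kernel. Write $[P]=f_0+f_1$ with $f_0\in\mathbb Z[t]$ and $f_1\in J$. The coefficients of $f_0$ are the integers $\operatorname{ind}(D_P\otimes m_\mu(TP))$. The classes $m_\mu(TP)$ span the ring generated by the exterior powers of $TP\otimes\mathbb C$. Hence **$c$ is the greatest common divisor of the coefficients of $f_0$**.

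(1) Suppose $f_0=0$. By triangularity, the classes $\hat A(P)\operatorname{ch}m_\mu(TP)$ have the same rational span as the monomials $p_\nu$ in the Pontryagin classes. The index theorem therefore gives
$$\int_Pe^{c_1(L_P)/2}p_\nu=0\quad\text{for all }\nu .$$
For dimension reasons, at most one term of the exponential contributes to each integral. So all the numbers $\int_Pc_1(L_P)^ip_\nu$ vanish. Applying the index theorem again gives $\Phi[P]=0$.

(2) Let $g\in\mathrm{Int}$ satisfy $g(0)=0$, and let $k\ge1$. The integer-valued polynomial

$$e_g=(-1)^{k-1}\binom{g-1}{k-1}$$

satisfies

$$e_g(0)=1,\qquad e_g\,g=(-1)^{k-1}k\binom gk .$$

An element of $J$ has finitely many coefficients $g$ of this kind. Multiplying the corresponding $e_g$ gives:

$$\text{for all }f\in J\text{ and }k\ge1,\text{ there is }e\in\mathrm{Int}\text{ with }e(0)=1\text{ and }ef\in kJ. \tag{5}$$

Choose such an $e$ with $ef_1=cu_1$ and $u_1\in J$. Put $u=e\,(f_0/c)+u_1$. Then $e[P]=cu$, and consequently $\varepsilon(u)=d/c$. Moreover, $\mathrm{ev}(u)=f_0/c$ is nonzero modulo every prime.

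(3) The case $c=0$ follows from (1), so let $c>0$. By (5), $J_S\subset pA_S$ for every prime $p$. Hence $A_S/pA_S$ is the localization of $\mathbb F_p[t]$ at the polynomials with constant term $1$. This ring is a domain, and $u$ is nonzero in it.

Thus $u$ acts injectively on $A_S\otimes M$ when $M=\mathbb Z/p$, and also when $M=\mathbb Z$. Since $A_S$ is flat over $\mathbb Z$, injectivity passes to extensions and filtered colimits. It therefore holds for all $M$.

Finally, $e$ is invertible in $A_S$. So $\ker[P]=\ker c=A_S\otimes M[c]$. ∎

## 6. Changing the singularity type

The next construction adapts the usual proof that bordant singularity types give the same theory; compare [Ru, Chapter VIII] and [D3, Theorem 3.11].

**Lemma 6.** *Suppose $n$ is even and $e[P]=ku$, where $e,u\in A$ and $k\ge1$. Then there is a natural $A$-linear map*

$$\Psi:\mathcal H_m(X;\Sigma,\underline k)\to\mathcal H_m(X;\Sigma,P)$$

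*with $\Psi r=u\,r$ and $\delta\Psi=e\,\delta$.*

*Proof.* Put $Z_K=\Omega^\infty K$, so that $A=\operatorname{colim}_j\Omega_{2j}(Z_K)$. Represent $e$ and $u$ by maps $\alpha:N\to Z_K$ and $\gamma:U\to Z_K$. If these are chosen far enough along the colimit, there is a bordism $\omega:W\to Z_K$ with

$$\partial W=(N\times P)\sqcup-(kU).$$

Here $\omega$ restricts to $\alpha\circ\mathrm{pr}_N$ on $N\times P$, and to $\gamma$ on each copy of $U$.

Let $(Q,\xi,f)$ be a cycle with $\partial Q=B\times\underline k$. Form

$$Q'=(U\times Q)\ \cup_{kU\times B}\ (W\times B).$$

Its boundary is $(N\times B)\times P$, so it is a $(\Sigma,P)$-manifold.

The projections to $Q$ and to $B$ glue to a map $\varphi:\hat Q'\to\hat Q$, because the $k$ copies of $B$ are identified in $\hat Q$. The maps $\gamma$ and $\omega$ glue to a map $\hat Q'\to Z_K$, which defines a class $\kappa\in K^0(\hat Q')$. Set

$$\Psi(Q,\xi,f)=(Q',\ \kappa\cdot\varphi^*\xi,\ f\varphi).$$

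The same construction applies to bordisms. It commutes with disjoint unions, and with products by even-dimensional nonsingular cycles, including $(S^2,\beta)$. So it defines an $A$-linear map on $\mathcal H$.

If $B$ is empty, the result is $(U,\gamma)\times(Q,\xi,f)$. In general, its image under $\delta$ is $(N,\alpha)\times\delta(Q,\xi,f)$. These are the two asserted identities. ∎

**Lemma 7.** *If $c(P)=0$, then $\delta$ in (3) has a natural $A$-linear section. Consequently*

$$\mathcal H_m(X;\Sigma,P)\cong\mathcal H_m(X;\Sigma)\oplus\mathcal H_{m-n-1}(X;\Sigma).$$

*Proof.* We have $[P]=0$ by Proposition 5. So (3) breaks into short exact sequences. Taking $h=K$, $X=\mathrm{pt}$ and $\Sigma=\emptyset$ gives a $P$-cycle $w$ with $\delta w=1$. Up to a sign depending on the degree, $z\mapsto z\times w$ is the required section. ∎

**Proposition 8.** *If every member of $\Sigma$ is balanced, there is an isomorphism of $A_S$-modules*

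$$\mathcal H_m(X;\Sigma)_S\cong A_S\otimes M_m$$

*for some abelian group $M_m$. Applying $-\otimes_{A_S}\mathbb Z$ identifies $M_m$ with $K^h_m(X;\Sigma)$.*

*Proof.* The last sentence follows from Proposition 3. To prove the first, we may discard the members with $c=0$, by Lemma 7.

Suppose $\Sigma=(\Sigma',P)$ with $c=c(P)=|d(P)|>0$. Take $e$ and $u$ from Proposition 5. Since $\varepsilon(u)=\pm1$, both are invertible in $A_S$. Write $\mathcal H'=\mathcal H_*(X;\Sigma')$. Lemma 6 gives a commutative diagram with exact rows:

$$\begin{array}{ccccccccc}
\mathcal H'&\xrightarrow{\ c\ }&\mathcal H'&\xrightarrow{r}&\mathcal H_*(X;\Sigma',\underline c)&\xrightarrow{\delta}&\mathcal H'&\xrightarrow{\ c\ }&\mathcal H'\\
\downarrow{\scriptstyle e}&&\downarrow{\scriptstyle u}&&\downarrow{\scriptstyle\Psi}&&\downarrow{\scriptstyle e}&&\downarrow{\scriptstyle u}\\
\mathcal H'&\xrightarrow{[P]}&\mathcal H'&\xrightarrow{r}&\mathcal H_*(X;\Sigma',P)&\xrightarrow{\delta}&\mathcal H'&\xrightarrow{[P]}&\mathcal H'
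\end{array}$$

By the five lemma, $\Psi$ becomes an isomorphism after inverting $S$. Treating each member of $\Sigma$ in turn, we may assume that $\Sigma$ consists of finite sets.

In that case consider the product map

$$A\otimes\mathcal H_*^{\rm fr}(X;\Sigma)\to\mathcal H_*(X;\Sigma). \tag{6}$$

It is an isomorphism for $\Sigma=\emptyset$, by (4). It is compatible with (3) and its framed analogue, and $A$ is flat over $\mathbb Z$. The five lemma and induction on the length of $\Sigma$ show that it is always an isomorphism. ∎

## 7. Proofs of the main results

### Proof of Theorem A

Put $M_m=K^h_m(X;\Sigma)$. Localize (3) at $S$, and apply Propositions 8 and 5(3). We obtain an exact sequence of $A_S$-modules

$$0\to\big(A_S/[P]\big)\otimes M_m\to\mathcal H_m(X;\Sigma,P)_S\to A_S\otimes M_{m-n-1}[c]\to0. \tag{7}$$

For every abelian group $M$,

$$\operatorname{Tor}_1^{A_S}(A_S\otimes M,\mathbb Z)=0 .$$

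Indeed, let $F_\bullet$ be a free resolution of $M$ over $\mathbb Z$. By flatness, $A_S\otimes F_\bullet$ is a free resolution of $A_S\otimes M$. Applying $-\otimes_{A_S}\mathbb Z$ to it returns $F_\bullet$.

Hence (7) remains exact after applying $-\otimes_{A_S}\mathbb Z$. Its left term becomes $M_m/dM_m$, since $\varepsilon[P]=d$. Its middle term becomes $K^h_m(X;\Sigma,P)$, by Proposition 3. Its right term becomes the subgroup $M_{m-n-1}[c]$ of $M_{m-n-1}$. The maps are induced by $r$ and $\delta$, so the sequence is natural.

The first assertion of the theorem is the case $\Sigma=\emptyset$. ∎

### Proof of Theorem B

If $c=0$, apply $-\otimes_A\mathbb Z$ to Lemma 7.

Suppose $c>0$, so that $n$ is even. Proposition 5(2), Lemma 6 and Proposition 3 give a natural map

$$\Psi:K^h_m(X;\underline c)\to K^h_m(X;P),\qquad\Psi r=(d/c)\,r,\qquad\delta\Psi=\delta .$$

If $d=0$, then $\Psi r=0$. By Theorem A for $\underline c$, the map $\Psi$ factors through $h_{m-1}(X)[c]$. It therefore splits the sequence of Theorem A for $P$.

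If $d>0$, define

$$\Pi=\frac{h_m(X)\oplus K^h_m(X;\underline c)}{\{((d/c)v,\,-rv):v\in h_m(X)\}} .$$

The formula $(y,z)\mapsto ry+\Psi z$ defines a map $\Pi\to K_m^h(X;P)$. Its image contains $\operatorname{im}r=\ker\delta$ and is mapped by $\delta$ onto $h_{m-1}(X)[c]$. So its image is $\delta^{-1}(h_{m-1}(X)[c])$, which is the whole group by Theorem A.

To prove injectivity, suppose $ry+\Psi z=0$. Then $\delta z=0$, so $z=rv_1$ for some $v_1$. It follows that $y+(d/c)v_1=dv_2$ for some $v_2$. With $v=cv_2-v_1$, we have $(y,z)=((d/c)v,-rv)$, which is zero in $\Pi$.

Now apply Lemma 6 to the identity $1\cdot[\underline d]=c\cdot(d/c)$. The same argument gives an injection $\Pi\to K^h_m(X;\underline d)$ with image $\delta^{-1}(h_{m-1}(X)[c])$. Composing the two identifications proves the theorem. ∎

### Proof of Corollary C

Let $C_k=S^2\cup_ke^3$ for $k\ge1$. Then $\tilde K_0(C_k)=\mathbb Z/k$ and $\tilde K_1(C_k)=0$. Theorem A also holds for reduced groups, since the contribution of a base point splits off naturally.

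(1) The map $\times P$ in (B) is multiplication by $d$. By Theorem A, (B) is exact for given $X$ and $h$ if and only if
$$h_*(X)[c]=h_*(X)[d].$$
This always holds when $c=|d|$. Otherwise it fails for $h=K$: take $X=\mathrm{pt}$ if $d=0$, and $X=C_{|d|}$ if $d\ne0$.

(2) By (6) and Proposition 3, $K_*(-;\underline k)=\mathcal H^{\rm fr}_*(-;\underline k)$ is a homology theory. Theorem B then shows that $K_*(-;P)$ is one in the listed cases.

In all other cases, $n$ is even and $c>0$. If $d\ne0$, put $k=|d|>c$. Applying $\tilde K_1(-;P)$ to the cofibre sequence $C_k\to S^3\xrightarrow{k}S^3$ gives

$$\mathbb Z/c\to\mathbb Z/k\xrightarrow{0}\mathbb Z/k,$$

which is not exact. If $d=0$ and $c>1$, the cofibre sequence $S^2\to C_c\to S^3$ gives $0\to\mathbb Z/c\to\mathbb Z$, which is not exact either.

(3) Sufficiency follows from Theorem B. Conversely, $K_0(\mathrm{pt};P)=\mathbb Z/d$ determines $|d|$. The orders $|\tilde K_1(C_k;P)|=\gcd(k,c)$ determine $c$.

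(4) The spin manifold $\mathbb{HP}^2$ has $\hat A$-genus $0$ and Pontryagin numbers $p_1^2=4$ and $p_2=7$. These two numbers are the indices twisted by $\pi_1^2$ and $\pi_2$. Hence $\mathbb{HP}^2$ has $(c,d)=(1,0)$.

Give $Y=(\mathbb{CP}^1)^4$ its complex spin$^c$ structure, twisted by $\mathcal O(d-1)$ on one factor. Its index is $d$, and $\pi_j(TY)=0$ for $j>0$. The disjoint union of $Y$ and $c$ copies of $\mathbb{HP}^2$ has index $d$. The greatest common divisor of its twisted indices is $\gcd(d,c)=c$. ∎

## 8. Examples and an application

### Four-manifolds

Every manifold of dimension at most $3$ is balanced. In dimension $4$, the only further index is the one twisted by $\pi_1$, which equals $p_1[P]=3\operatorname{sign}(P)$. Thus
$$c=\gcd\big(d,\,3\operatorname{sign}(P)\big).$$
So (B) is exact for all $X$ if and only if $\operatorname{ind}D_P$ divides $3\operatorname{sign}(P)$.

A smooth surface of degree $q$ in $\mathbb{CP}^3$ has $d=1+\binom{q-1}3$ and $p_1=q(4-q^2)$. Theorems A and B give the following table.

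| $P$ | $d$ | $c$ | $K_m(X;P)$ | (B) always exact? |
|---|---|---|---|---|
| K3 surface | 2 | 2 | $K_m(X;\mathbb Z/2)$ | yes |
| quintic surface | 5 | 5 | $K_m(X;\mathbb Z/5)$ | yes |
| sextic surface | 11 | 1 | $K_m(X)/11$ | no |
| $\mathbb{CP}^2$ with $L=\mathcal O(1)$ | 0 | 3 | $K_m(X)\oplus K_{m-1}(X)[3]$ | no, even for a point |

None of these manifolds has trivial stable normal bundle.

### Assembly

Let $\Gamma$ be a discrete group with finite classifying space. Twisting cycles by the Mishchenko bundle gives the assembly map of [D3],

$$K_*(B\Gamma;P)\to K_*(\mathrm{pt};P;C^*_r\Gamma).$$

The target is our $K^h_*(\mathrm{pt};P)$, with $h$ the K-theory spectrum of $C^*_r\Gamma$.

**Corollary D.** *If the Baum–Connes assembly map $K_*(B\Gamma)\to K_*(C^*_r\Gamma)$ is an isomorphism, then so is the assembly map for $P$-manifolds, for every closed spin$^c$ manifold $P$.*

*Proof.* Twisting commutes with $r$ and $\delta$, so it induces a map between the short exact sequences of Theorem A. The Baum–Connes isomorphism induces isomorphisms on the quotients by $d$ and on the $c$-torsion subgroups. The five lemma completes the proof. ∎

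Thus [D3, Theorem 4.2] holds with no hypothesis on the normal bundle of $P$, even when (B) is not exact.
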